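\documentclass[11pt]{article}
\usepackage{amsmath, amsfonts, amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{obse}[theo]{Observation}
\newtheorem{prop}[theo]{Proposition}

\title{A Pairing Strategy Builds a Sparse Graph on a Small Board}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Maker/Breaker game in which Maker tries to claim a copy of a
target graph $G$ among the edges of a graph $H$. Gebauer proved that if $G$ has
$n$ vertices and maximum degree $d$, then Maker wins on some $H$ with at most
$c(d)n$ edges. We give a one-page proof that relies on no other theorem. Maker
only has to take one edge from each of a family of disjoint pairs, fixed before
the game begins.
\end{abstract}

\section{Introduction}

Let $G$ and $H$ be graphs. In the \emph{$G$-game} on the \emph{board} $H$, Maker
and Breaker alternately claim one free edge of $H$ until none is left. Maker
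wins if his edges contain a copy of $G$. We give a short proof of the following
theorem of Gebauer \cite{G10, G13}.

\begin{theo} \label{theo:main}
For every $d$ there is a constant $c = c(d)$ such that for every $n$-vertex
graph $G$ of maximum degree at most $d$, Maker has a winning strategy in the
$G$-game on some board $H$ with $|E(H)| \leq cn$.
\end{theo}

The proof in \cite{G10} builds on the work of Feldheim and Krivelevich
\cite{FK}, who showed that Maker wins in linearly many moves on a complete graph
of linear order. It obtains a labeling of $G$ from the Local Lemma, splits the
game into subgames that are won by the discrepancy theorem of \cite{AKSS}, and
schedules these subgames along an auxiliary digraph so that Breaker cannot spoil
one before it starts. An embedding lemma from \cite{FK} then yields $G$.

The proof in Section \ref{sec:main} needs none of these steps, and it shows in
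addition that Maker wins by a pairing strategy. We embed $G$ greedily after the
game is over. If Maker has paired the edge $xa$ with the edge $xb$, then using
$x$ in the embedding rules out at most one of $a$ and $b$. So we would like the
pairs at $x$ to match up exactly those vertices that are still available. These
are not known in advance, so the board contains a \emph{box} of vertices $x$ for
every possible pairing. By matching up available vertices only within boxes, we
halve all the boxes concerned simultaneously, and no box is ever exhausted.

As in \cite{G10}, the board is a blow-up of $G$ organized by levels. Greedy
embedding with shrinking sets of candidates is a standard method in Ramsey
theory \cite{CRST, GRR}. Playing for a general property and locating the target
afterwards is the approach of \cite{FKPS, ABKNP}. Pairing strategies are
classical \cite{HJ}, and adding vertices for every configuration of earlier
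vertices is familiar from Zykov's triangle-free graphs \cite{Z}. What we add is
the construction with one box per pairing.

The price of this simplicity is a constant $c(d)$ of tower type, whereas
\cite{G10} gives $c(d) = 2^{O(d^{8} \log d)}$. For the reader interested in the
constant, Section \ref{sec:constant} contains a second, independent proof. It
combines greedy embedding with the Erd\H{o}s--Selfridge criterion and gives
$c(d) = 2^{O(d \log d)}$.

\begin{prop} \label{prop:constant}
Theorem \ref{theo:main} holds with $c(d) = \frac{d}{2}(4d+8)^{4d+8}$.
\end{prop}

\paragraph{Notation}
We let Breaker move first. This also covers the game started by Maker, since
owning an additional edge never hurts him. We write $M$ for Maker's graph at the
end of the game. The letters $u, v$ denote vertices of $G$, and $a, b, x$ denote
vertices of $H$. A \emph{pairing} of a finite set is a family of disjoint
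two-element subsets; it need not cover the set and may be empty. The number of
pairings of an $m$-element set is denoted by $p(m)$. Thus $p$ is nondecreasing
and $p(0) = 1$.

\section{Proof of Theorem \ref{theo:main}} \label{sec:main}

\subsection{Two Elementary Facts}

\begin{obse} \label{obse:levels}
One can give each $v \in V(G)$ a \emph{level} $l(v) \in \{1, \ldots, d+1\}$ so
that adjacent vertices have different levels.
\end{obse}
\begin{proof}
Choose the levels one at a time. At most $d$ values are forbidden at each step.
\end{proof}

We fix such levels and write $N^{-}(v)$ for the set of neighbors of $v$ whose
level is less than $l(v)$.

\begin{obse} \label{obse:pairing}
Given a pairing of the edges of a board, Maker can claim at least one edge of
every pair.
\end{obse}
\begin{proof}
Whenever Breaker claims an edge whose partner is free, Maker claims the partner.
Otherwise he claims any free edge. Then Breaker never owns both edges of a pair.
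\end{proof}

\subsection{Boxes and Pairs}

\paragraph{Construction of the board $H$}
We define disjoint sets $S_{v}$, $v \in V(G)$, going from the lowest level to the
highest. Given $v$, let $U_{v} := \bigcup_{u \in N^{-}(v)} S_{u}$. For every
pairing $\pi$ of $U_{v}$ we create a \emph{box} $S_{v,\pi}$ of $2^{d}$ new
vertices, and we let $S_{v}$ be the union of these boxes. (If $U_{v}$ is empty,
there is one box.) We join every vertex of $S_{v}$ to every vertex of $U_{v}$.

Let $s_{0} := 0$ and $s_{i} := 2^{d} p(d s_{i-1})$ for $i \geq 1$. This sequence
is nondecreasing and depends only on $d$. Induction on the level gives
$|S_{v}| = 2^{d} p(|U_{v}|) \leq s_{l(v)}$, and therefore
\[
|E(H)| = \sum_{uv \in E(G)} |S_{u}| |S_{v}| \leq \frac{d}{2}\, s_{d+1}^{2}\, n.
\]

\paragraph{Maker's strategy}
For every box $S_{v,\pi}$, every $x \in S_{v,\pi}$ and every $\{a,b\} \in \pi$,
Maker pairs the edge $xa$ with the edge $xb$. These pairs are disjoint: an edge
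determines $x$ as its endpoint on the higher level, $x$ determines $\pi$, and the
other endpoint lies in at most one pair of $\pi$. By Observation
\ref{obse:pairing}, Maker can ensure that
\begin{equation} \label{eq:half}
\text{every $x \in S_{v,\pi}$ has a neighbor in $M$ in each pair of $\pi$.}
\end{equation}

\subsection{Finding $G$ in Maker's Graph}

We choose images $x_{v} \in S_{v}$ one at a time, now going from the highest
level to the lowest. At first every vertex of $H$ is a \emph{candidate}. We
discard candidates as we proceed, keeping the following invariant, which holds
at the start.

\paragraph{Invariant $I$}
If $u$ is not yet embedded and exactly $k$ of its neighbors are, then every box
of $S_{u}$ contains exactly $2^{d-k}$ candidates, and each of them is adjacent in
$M$ to the images of these $k$ neighbors.

\medskip

Let $v$ be the next vertex to be embedded. Its unembedded neighbors are precisely
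the vertices $u \in N^{-}(v)$. Each such $u$ has at most $d-1$ embedded
neighbors, so every box of $S_{u}$ contains an even number of candidates. Within
each of these boxes, split the candidates into pairs. All these pairs together,
over all $u \in N^{-}(v)$, form a pairing $\pi$ of $U_{v}$.

By $I$, every box of $S_{v}$ contains a candidate. Let $x_{v}$ be a candidate in
the box $S_{v,\pi}$. By \eqref{eq:half}, each pair of $\pi$ contains a vertex
adjacent to $x_{v}$ in $M$. Keep one such vertex and discard the other member of
the pair. This halves the number of candidates in every box of $S_{u}$ for
$u \in N^{-}(v)$ and changes no other box, so $I$ is maintained.

The images are distinct because the sets $S_{v}$ are disjoint. Each $x_{v}$ was a
candidate when it was chosen, so it is adjacent in $M$ to the images of all
neighbors of $v$ embedded before it. Hence $M$ contains a copy of $G$, which
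proves Theorem \ref{theo:main}. \qed

\section{Proof of Proposition \ref{prop:constant}} \label{sec:constant}

We use the following classical criterion \cite{ES}.

\begin{theo}[Erd\H{o}s, Selfridge] \label{theo:ES}
Let $\mathcal{F}$ be a family of fewer than $2^{r-1}$ subsets of a finite set
$X$, each of size $r$. If two players alternately claim the elements of $X$, then
the second player has a strategy to claim an element of every member of
$\mathcal{F}$.
\end{theo}

\paragraph{Construction of the board $H$}
Let $m := 4d+8$, $t := m^{2}$ and $s := t^{d+2}$, so that
$s^{2} = m^{m} \leq 2^{t}$. Replace every vertex $v$ of $G$ by a set $S_{v}$ of
$s$ vertices, and every edge $uv$ by the complete bipartite graph between $S_{u}$
and $S_{v}$. Then $|E(H)| \leq \frac{d}{2} m^{m} n$, as required.

\paragraph{Maker's strategy}
Maker always replies in the bipartite graph in which Breaker has just played.
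This is possible because $s^{2}$ is even. Each of these graphs contains
\[
\binom{s}{t}^{2} \leq \frac{s^{2t}}{(t!)^{2}} < 2^{t^{2}-1}
\]
copies of $K_{t,t}$. By Theorem \ref{theo:ES} with $r = t^{2}$, Maker can ensure
that for every $uv \in E(G)$,
\begin{equation} \label{eq:joined}
\text{$M$ has an edge between any $t$ vertices of $S_{u}$ and any $t$ vertices
of $S_{v}$.}
\end{equation}

\paragraph{Finding $G$}
We embed the vertices in any order. A \emph{candidate} for an unembedded vertex
$u$ is now a vertex of $S_{u}$ adjacent in $M$ to the images of all embedded
neighbors of $u$. We maintain the invariant that if there are $k$ such neighbors,
then $u$ has at least $t^{d+2-k}$ candidates. It holds at the start.

Let $v$ be the next vertex, and let $u$ be an unembedded neighbor of $v$ with $k$
embedded neighbors. Put $q := t^{d+1-k}$, so that $u$ has at least $tq$
candidates. Call $x \in S_{v}$ \emph{bad for $u$} if it is adjacent in $M$ to
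fewer than $q$ of them. Any $t$ bad vertices would together be adjacent to at
most $t(q-1)$ of these candidates and so miss at least $t$, contradicting
\eqref{eq:joined}. Hence fewer than $t$ vertices are bad for $u$.

Since $v$ has at least $t^{2} > dt$ candidates, one of them is bad for no
unembedded neighbor of $v$. Taking it as the image of $v$ maintains the
invariant. Once all vertices are embedded, we have a copy of $G$ in $M$. \qed

\begin{thebibliography}{99}

\bibitem{ABKNP}
P.~Allen, J.~B\"ottcher, Y.~Kohayakawa, H.~Naves and Y.~Person,
Making spanning graphs, arXiv:1711.05311.

\bibitem{AKSS}
N.~Alon, M.~Krivelevich, J.~Spencer and T.~Szab\'o,
Discrepancy games, \emph{Electron. J. Combin.} 12 (2005), R51.

\bibitem{CRST}
V.~Chv\'atal, V.~R\"odl, E.~Szemer\'edi and W.~T.~Trotter,
The Ramsey number of a graph with bounded maximum degree,
\emph{J. Combin. Theory Ser. B} 34 (1983), 239--243.

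\bibitem{ES}
P.~Erd\H{o}s and J.~L.~Selfridge,
On a combinatorial game, \emph{J. Combin. Theory Ser. A} 14 (1973), 298--301.

\bibitem{FK}
O.~N.~Feldheim and M.~Krivelevich,
Winning fast in sparse graph construction games,
\emph{Combin. Probab. Comput.} 17 (2008), 781--791.

\bibitem{FKPS}
A.~Frieze, M.~Krivelevich, O.~Pikhurko and T.~Szab\'o,
The game of JumbleG, \emph{Combin. Probab. Comput.} 14 (2005), 783--793.

\bibitem{G10}
H.~Gebauer,
Maker can construct a sparse graph on a small board, arXiv:1011.2178 (2010).

\bibitem{G13}
H.~Gebauer,
Size Ramsey number of bounded degree graphs for games,
\emph{Combin. Probab. Comput.} 22 (2013), 499--516.

\bibitem{GRR}
R.~L.~Graham, V.~R\"odl and A.~Ruci\'nski,
On graphs with linear Ramsey numbers, \emph{J. Graph Theory} 35 (2000), 176--192.

\bibitem{HJ}
A.~W.~Hales and R.~I.~Jewett,
Regularity and positional games,
\emph{Trans. Amer. Math. Soc.} 106 (1963), 222--229.

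\bibitem{Z}
A.~A.~Zykov,
On some properties of linear complexes,
\emph{Mat. Sbornik} 24(66) (1949), 163--188.

\end{thebibliography}

\end{document}
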